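\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\,{\rm d}}

\title{Expansions related to compact Gelfand pairs:\\ a proof by sums of squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(G,K)$ be a compact Gelfand pair and $L$ a locally compact group. A theorem of Berg, Peron and Porcu expands every continuous positive definite function on $G\times L$, bi-invariant under $K$ in the first variable, in a uniformly convergent series of spherical functions with positive definite functions on $L$ as coefficients.

We give a short proof starting from the definitions. It rests on one observation: if $h$ is continuous and positive definite on $G$ with $h(e_G)\le1$, then so is $h-h*h$. Iteration produces two telescoping sums, which show that the coefficients are positive and summable. The theorems of Bochner-Godement and Plancherel-Godement are not used, and neither is the integral form of positive definiteness.
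\end{abstract}

\section{Introduction}

In \cite{B:P:P} Berg, Peron and Porcu described the invariant positive definite functions on the product of a compact Gelfand pair and a locally compact group. For the pair $(O(d+1),O(d))$ their result contains Schoenberg's Theorem \cite{S} on spheres, together with its extension by Berg and Porcu \cite{B:P}, which serves in statistics to model covariances in space and time. The purpose of this paper is to give a simpler proof of the result.

Let us fix the terminology. A kernel $k:X^2\to\C$ on a set $X$ is positive definite if $\sum_{j,l}k(x_j,x_l)c_j\overline{c_l}\ge0$ for all finite families of points $x_j\in X$ and numbers $c_j\in\C$. For a topological group $H$ with neutral element $e_H$, we write $\mathcal P(H)$ for the set of continuous $h:H\to\C$ such that $h(x^{-1}y)$ is a positive definite kernel.

For a compact Gelfand pair $(G,K)$, let $\mathcal P_K^\sharp(G,L)$ consist of the $f\in\mathcal P(G\times L)$ with $f(kxl,u)=f(x,u)$ for $k,l\in K$. Let $Z$ be the set of positive definite spherical functions, and let $\delta(\varphi)$ be the dimension of the space spanned by the left translates of $\varphi\in Z$. Details are given in Section 2.

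\begin{thm}\label{thm:BPP}{\rm (Theorem 3.3 in \cite{B:P:P})}
For a compact Gelfand pair $(G,K)$, a locally compact group $L$ and a continuous $f:G\times L\to\C$, the relation $f\in\mathcal P_K^\sharp(G,L)$ is equivalent to the existence of an expansion
$$
f(x,u)=\sum_{\varphi\in Z}B(\varphi)(u)\varphi(x),\qquad B(\varphi)\in\mathcal P(L),\quad \sum_{\varphi\in Z}B(\varphi)(e_L)<\infty.
$$
Such an expansion converges uniformly on $G\times L$, and its coefficients are $B(\varphi)(u)=\delta(\varphi)\int_Gf(x,u)\overline{\varphi(x)}\dd\omega_G(x)$, where $\omega_G$ is normalized Haar measure.
\end{thm}

The difficulty is to show that the coefficients are positive definite and summable. In \cite{B:P:P} the first property comes from a partition argument, which extends the defining inequality from finite sums to double integrals against Radon measures. The second comes from the Bochner-Godement Theorem \cite{God}, which for compact pairs is the case $L=\{e_L\}$ of the theorem to be proved. A shorter route, due to Guella and Menegatto \cite{G:M} and adapted to Gelfand pairs in \cite[Section 8]{B:P:P}, reduces both properties to the Bochner-Godement Theorem. The related results of Bingham and Symons \cite{B:S} and of Berg \cite{B} are also derived from that theorem. Thus these proofs all take the one-variable case as given. The proofs of that case known to us begin with the integral form of positive definiteness or with the Hilbert space attached to the function, and go on to use extreme points, representation theory, Mercer's Theorem or a summation method.

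We replace all of this by the recursion
$$
h_{n+1}=h_n-h_n*h_n .
$$
Adding one point to a quadratic form shows that the recursion preserves positive definiteness when $h_0(e_G)\le1$. It then exhibits each Fourier coefficient of $h_0$ as a sum of squares, and the same squares, counted with the weights $\delta(\varphi)$, add up to at most $h_0(e_G)$. Granted that $Z$ is a complete orthogonal system, which is part of the background in \cite{B:P:P}, the difficult half of the theorem takes about a page. We prove that background fact as well.

Three ideas are borrowed. The elimination of the variable $u$ is that of Guella and Menegatto. The recursion $A_{n+1}=A_n-A_n^2$ is a classical device for positive operators, usually attributed to F.~Riesz, see \cite[Theorem 9.3-1]{Kr}. For a positive semidefinite matrix $A$, the fact that $A-A^2/\operatorname{tr}A$ is an average of Schur complements appears in the analysis of randomly pivoted Cholesky factorization by Chen, Epperly, Tropp and Webber \cite[Section 5]{C:E:T:W}. Our contribution is to run the recursion inside $\mathcal P(G)$ and read off positivity and summability together. We have not seen this done before.

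In Section 2 we prove the orthogonality and completeness of the spherical functions. The results are stated in Section 3 and proved in Section 4. Section 5 treats the version in which the coefficients are kernels on an arbitrary set.

\section{Harmonic analysis on compact Gelfand pairs}

The results and arguments of this section are classical, cf.\ \cite{vD}, \cite{W}. Apart from Haar measure and elementary facts about matrices and Hilbert spaces, the paper relies on a single quoted result, see \cite[Chapter II]{C}: {\it a non-zero compact normal operator on a complex Hilbert space has a non-zero eigenvalue, and the corresponding eigenspace has finite dimension.}

Let $G$ be a compact group with neutral element $e=e_G$, and let $K$ be a closed subgroup. We write ${\rm d}x$ and ${\rm d}k$ for the normalized Haar measures of $G$ and $K$, and $\langle\cdot,\cdot\rangle$, $\|\cdot\|$ for the scalar product and norm of $L^2(G)$. For $a,b\in C(G)$ put
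$$
a*b(x)=\int_Ga(y)b(y^{-1}x)\dd y,\qquad a^*(x)=\overline{a(x^{-1})}.
$$
Positive definiteness of $2\times2$ matrices gives $h^*=h$ and $|h|\le h(e)$ for $h\in\mathcal P(G)$, and likewise on any group. From $a^**a(x^{-1}y)=\int_G\overline{a(zx)}a(zy)\dd z$ we get
\begin{equation}\label{eq:sq}
a^**a\in\mathcal P(G),\qquad a^**a(e)=\|a\|^2.
\end{equation}

Let $C_K^\sharp(G)$ be the convolution algebra of continuous $a$ with $a(kxl)=a(x)$ for $k,l\in K$, and put $\mathcal P_K^\sharp(G)=\mathcal P(G)\cap C_K^\sharp(G)$. We assume that $(G,K)$ is a {\it Gelfand pair}, i.e., that this algebra is commutative. A function $\varphi\in C_K^\sharp(G)$ is {\it spherical} if $\varphi(e)=1$ and
$$
\int_K\varphi(xky)\dd k=\varphi(x)\varphi(y),\quad x,y\in G.
$$

\begin{lemma}\label{thm:eig}
A function $\varphi\in C_K^\sharp(G)$ with $\varphi(e)=1$ is spherical if and only if $a*\varphi=(a*\varphi)(e)\,\varphi$ for every $a\in C_K^\sharp(G)$.
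\end{lemma}

\begin{proof}
For $y\in G$ the function $D_y(x)=\int_K\varphi(xky)\dd k-\varphi(x)\varphi(y)$ lies in $C_K^\sharp(G)$. The substitution $x\mapsto xk^{-1}$ shows that
$$
\int_Ga(x^{-1})D_y(x)\dd x=a*\varphi(y)-(a*\varphi)(e)\,\varphi(y),\quad a\in C_K^\sharp(G).
$$
If $D_y=0$, the right-hand side vanishes for all $a$. For the converse take $a=D_y^*$, which turns the left-hand side into $\|D_y\|^2$.
\end{proof}

Recall that $Z$ is the set of spherical functions lying in $\mathcal P(G)$. For $\varphi\in Z$ and $a\in C_K^\sharp(G)$ put $\widehat a(\varphi)=\langle a,\varphi\rangle$. Since $\varphi^*=\varphi$, this number equals $a*\varphi(e)$, and the lemma gives
\begin{equation}\label{eq:mult}
a*\varphi=\widehat a(\varphi)\varphi,\qquad \widehat{a*b}(\varphi)=\widehat a(\varphi)\,\widehat b(\varphi),\qquad a,b\in C_K^\sharp(G).
\end{equation}
Put $\varphi_g(x)=\varphi(g^{-1}x)$, $H_\varphi=\operatorname{span}\{\varphi_g\mid g\in G\}$ and $\delta(\varphi)=\dim H_\varphi$.

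\begin{prop}\label{thm:basis}
{\rm (i)} Each $\delta(\varphi)$ is finite, and the functions $\sqrt{\delta(\varphi)}\,\varphi$, $\varphi\in Z$, are orthonormal.

{\rm (ii)} If $r\in C_K^\sharp(G)$ is not zero, then $\widehat r(\varphi)\ne0$ for some $\varphi\in Z$.
\end{prop}

\begin{proof}
(i) For $\varphi,\psi\in Z$ we have $\langle\psi,\varphi\rangle\varphi=\psi*\varphi=\varphi*\psi=\langle\varphi,\psi\rangle\psi$. Evaluation at $e$ shows that the two scalars agree, so they vanish unless $\varphi=\psi$.

Next, $\langle\varphi_g,\varphi_x\rangle=\varphi*\varphi(g^{-1}x)=\|\varphi\|^2\varphi_g(x)$, so $\langle F,\varphi_x\rangle=\|\varphi\|^2F(x)$ for all $F\in H_\varphi$. For orthonormal $F_1,\ldots,F_m\in H_\varphi$, Bessel's inequality applied to $\varphi_x$ therefore reads $\|\varphi\|^4\sum_i|F_i(x)|^2\le\|\varphi\|^2$. Integration over $x$ gives $m\|\varphi\|^2\le1$, with equality when the $F_i$ span $H_\varphi$. Hence $\delta(\varphi)=\|\varphi\|^{-2}$.

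(ii) Let $\mathcal H$ be the closure of $C_K^\sharp(G)$ in $L^2(G)$. For $a\in C_K^\sharp(G)$ the operator $T_ab=a*b$ on $\mathcal H$ has the continuous kernel $a(xy^{-1})$. It is therefore compact, its range lies in $C_K^\sharp(G)$, and its adjoint is $T_{a^*}$. These operators commute, so they are normal, and $T_r\neq0$ because $T_rr^*(e)=\|r\|^2$. Thus $T_r$ has an eigenvalue $\lambda\ne0$ with a finite dimensional eigenspace $E\subset C_K^\sharp(G)$. The commuting operators $T_a$ preserve $E$, so they have a common eigenvector $\varphi\in E$.

In particular $\varphi^**\varphi=\mu\varphi$ for some $\mu\in\C$, whence $\mu\varphi(e)=\|\varphi\|^2>0$. We may therefore normalize $\varphi$ by $\varphi(e)=1$. Then $\mu>0$, so $\varphi\in\mathcal P(G)$ by \eqref{eq:sq}, and $\varphi$ is spherical by Lemma~\ref{thm:eig}. Finally $\widehat r(\varphi)=\lambda\neq0$.
\end{proof}

\section{Main Results}

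The observation on which the proof rests holds for every compact group.

\begin{prop}\label{thm:key}
If $h\in\mathcal P(G)$ and $h(e)\le1$, then $h-h*h\in\mathcal P(G)$.
\end{prop}

From it we shall obtain Theorem~\ref{thm:BPP} in the following form, where $L$ need not be locally compact.

\begin{thm}\label{thm:main}
Let $(G,K)$ be a compact Gelfand pair and $L$ a topological group. A function $f:G\times L\to\C$ lies in $\mathcal P_K^\sharp(G,L)$ if and only if
\begin{equation}\label{eq:expand}
f(x,u)=\sum_{\varphi\in Z}B(\varphi)(u)\varphi(x),\quad x\in G,\ u\in L,
\end{equation}
for a family of functions $B(\varphi)\in\mathcal P(L)$ with $\sum_{\varphi\in Z}B(\varphi)(e_L)<\infty$. In that case the series converges absolutely and uniformly on $G\times L$, and
\begin{equation}\label{eq:coef}
B(\varphi)(u)=\delta(\varphi)\int_Gf(x,u)\overline{\varphi(x)}\dd x,\quad u\in L.
\end{equation}
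\end{thm}

The easy half can be settled at once. Given such a family, the bound $|B(\varphi)(u)\varphi(x)|\le B(\varphi)(e_L)$ shows that at most countably many terms are non-zero and that the series converges absolutely and uniformly. Each term lies in $\mathcal P_K^\sharp(G,L)$, because entrywise products of positive semidefinite matrices are positive semidefinite. Hence so does the sum. Termwise integration and Proposition~\ref{thm:basis}\,(i) give \eqref{eq:coef}.

It remains to prove that every $f\in\mathcal P_K^\sharp(G,L)$ has such an expansion.

\section{Proofs}

\begin{proof}[Proof of Proposition~\ref{thm:key}]
Given $x_1,\ldots,x_m\in G$ and $c_1,\ldots,c_m\in\C$, put
$$
Q=\sum_{j,l=1}^mh(x_j^{-1}x_l)c_j\overline{c_l},\qquad s(z)=\sum_{j=1}^mc_jh(x_j^{-1}z),\quad z\in G.
$$
Add the point $x_0=z$ with the coefficient $c_0=-s(z)$. The enlarged quadratic form is non-negative, that is,
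$$
0\le Q-2|s(z)|^2+h(e)|s(z)|^2\le Q-|s(z)|^2 .
$$
Since $\int_Gh(x_j^{-1}z)h(z^{-1}x_l)\dd z=h*h(x_j^{-1}x_l)$, integration over $z$ gives
$$
0\le Q-\int_G|s(z)|^2\dd z=\sum_{j,l=1}^m(h-h*h)(x_j^{-1}x_l)c_j\overline{c_l}.\qedhere
$$
\end{proof}

\begin{lemma}\label{thm:coef}
For $h\in\mathcal P_K^\sharp(G)$ we have $\widehat h\ge0$ on $Z$ and $\sum_{\varphi\in Z}\delta(\varphi)\widehat h(\varphi)\le h(e)$.
\end{lemma}

\begin{proof}
After scaling we may assume $h(e)\le1$. Put $h_0=h$ and $h_{n+1}=h_n-h_n*h_n$. By Proposition~\ref{thm:key}, \eqref{eq:sq} and induction, $h_n\in\mathcal P_K^\sharp(G)$ and
$$
0\le h_{n+1}(e)=h_n(e)-\|h_n\|^2\le1 .
$$
Telescoping gives $\sum_n\|h_n\|^2\le h(e)$. In particular $\widehat{h_n}(\varphi)\to0$ for each $\varphi\in Z$.

The numbers $\widehat{h_n}(\varphi)$ are real, since $h_n^*=h_n$ and $\varphi^*=\varphi$. By \eqref{eq:mult} they satisfy $\widehat{h_{n+1}}(\varphi)=\widehat{h_n}(\varphi)-\widehat{h_n}(\varphi)^2$. Telescoping again, we find
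$$
\widehat h(\varphi)=\sum_{n=0}^\infty\widehat{h_n}(\varphi)^2\ge0 .
$$
Bessel's inequality for the orthonormal system of Proposition~\ref{thm:basis}\,(i) now yields
$$
\sum_{\varphi\in Z}\delta(\varphi)\widehat h(\varphi)=\sum_{n=0}^\infty\sum_{\varphi\in Z}\delta(\varphi)\widehat{h_n}(\varphi)^2\le\sum_{n=0}^\infty\|h_n\|^2\le h(e).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f\in\mathcal P_K^\sharp(G,L)$ and define $B(\varphi)$ by \eqref{eq:coef}. It is continuous, because $f$ is continuous and $G$ is compact. For $u_1,\ldots,u_m\in L$ and $c_1,\ldots,c_m\in\C$ consider, as in \cite{G:M},
$$
h(x)=\sum_{j,l=1}^mf(x,u_j^{-1}u_l)c_j\overline{c_l},\quad x\in G.
$$
The quadratic form of $h$ at points $x_p$ with coefficients $b_p$ is the quadratic form of $f$ at the points $(x_p,u_j)$ with coefficients $b_pc_j$. Hence $h\in\mathcal P_K^\sharp(G)$, and by Lemma~\ref{thm:coef}
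$$
\sum_{j,l=1}^mB(\varphi)(u_j^{-1}u_l)c_j\overline{c_l}=\delta(\varphi)\widehat h(\varphi)\ge0 .
$$
Thus $B(\varphi)\in\mathcal P(L)$. The same lemma applied to $h=f(\cdot,e_L)$, which is the case $m=c_1=1$, gives $\sum_{\varphi}B(\varphi)(e_L)\le f(e,e_L)<\infty$.

By the easy half, the series in \eqref{eq:expand} converges uniformly to a function $\tilde f\in\mathcal P_K^\sharp(G,L)$ which also satisfies \eqref{eq:coef}. For each $u\in L$ the function $r=f(\cdot,u)-\tilde f(\cdot,u)$ then has $\widehat r=0$, so $r=0$ by Proposition~\ref{thm:basis}\,(ii).
\end{proof}

\begin{rem}{\rm
For $L=\{e_L\}$ we have obtained the Bochner-Godement Theorem for compact pairs. The theorems of \cite{B:P:P} on real and complex spheres, on their products and on compact abelian groups are special cases of Theorem~\ref{thm:main}, so they too are independent of the general Bochner-Godement Theorem.}
\end{rem}

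\section{An extension to kernels on an arbitrary set}

The group law of $L$ played no real part above. The same argument proves the following result, which is Theorem 8.2 in \cite{B:P:P} and goes back to \cite{G:M} for spheres. The polarization step used in \cite{B:P:P} is not needed.

\begin{thm}
Let $(G,K)$ be a compact Gelfand pair and $X$ a non-empty set, and let $f:G\times X^2\to\C$ satisfy $f(\cdot,u,v)\in C_K^\sharp(G)$ for all $u,v\in X$. The kernel $((x,u),(y,v))\mapsto f(x^{-1}y,u,v)$ is positive definite on $G\times X$ if and only if
$$
f(x,u,v)=\sum_{\varphi\in Z}B(\varphi)(u,v)\varphi(x)
$$
for positive definite kernels $B(\varphi)$ on $X$ with $\sum_\varphi B(\varphi)(u,u)<\infty$ for every $u\in X$. In that case $B(\varphi)(u,v)=\delta(\varphi)\int_Gf(x,u,v)\overline{\varphi(x)}\dd x$.
\end{thm}

\begin{proof}
A series of this kind converges uniformly in $x$ for fixed $u,v$, because $2|B(\varphi)(u,v)|\le B(\varphi)(u,u)+B(\varphi)(v,v)$. Sufficiency and the formula for the coefficients then follow as in Section 3.

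For necessity, define $B(\varphi)$ by that formula and apply Lemma~\ref{thm:coef} to $h(x)=\sum_{j,l}f(x,u_j,u_l)c_j\overline{c_l}$. This shows that each $B(\varphi)$ is positive definite and that $\sum_\varphi B(\varphi)(u,u)\le f(e,u,u)$. Proposition~\ref{thm:basis} identifies the sum of the series with $f$.
\end{proof}

\end{document}
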